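\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\bb}{\mathbf b}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Energy Transfer and Nonuniqueness of Scattering in Hamiltonian Nonlinear Klein-Gordon Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic Klein-Gordon equation with a potential in three dimensions. Under Fermi's Golden Rule its bound states are known to turn all their energy into radiation. We ask whether the radiation determines the solution, and prove that it does if and only if there are no bound states. Every small free wave is the asymptotic state of a nonempty, compact, connected set of solutions. This set is a point for generic waves, but as soon as there is one eigenvalue it is a continuum for a dense set of waves. The wave operator then has no continuous extension to the energy space, and there is no scattering operator, however small the data. No Fermi's Golden Rule, nonresonance or multiplicity condition is assumed. We also show that none of the metastable solutions of Lei--Liu--Yang is determined by its radiation. As a result, one incoming wave can be almost totally absorbed by the bound states or can pass them almost unchanged. The Soffer--Weinstein radiation rate $t^{-3/4}$ is the exact threshold for uniqueness. The main mechanism is a \textit{phase locking} of the discrete modes to an infinite train of pulses.
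\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the scattering theory of real solutions of
\begin{equation}\label{NLKG}
\partial_t^2u-\Delta u+m^2u+V(x)u=\lambda u^3,\qquad (t,x)\in\R\times\R^3,\quad \lambda\neq0 ,
\end{equation}
where $V$ is smooth and rapidly decaying. The operator $B=\sqrt{-\Delta+V+m^2}$ has continuous spectrum $[m,\infty)$. It may also have finitely many eigenvalues $m>\omega_1>\dots>\omega_\ell>0$, of any multiplicity. These produce the bound states, which are localized periodic solutions of the linear equation.

Sigal \cite{Sigal} identified a nonlinear Fermi's Golden Rule as the obstruction to the persistence of bound states. Under this condition, Soffer and Weinstein \cite{SW} proved that a single mode with $3\omega>m$ decays like $t^{-1/4}$ and emits radiation of size $t^{-3/4}$; see also An--Soffer \cite{AS}. Bambusi and Cuccagna \cite{BC} allowed any number of eigenvalues and proved, under a nondegeneracy hypothesis of the same kind, that all small energy solutions scatter. Lei, Liu and Yang \cite{LLY1,LLY2} found the sharp rate $t^{-1/(4N)}$ of the metastable states for eigenvalues of any position and multiplicity. Damping laws have also been proved for quadratic nonlinearities \cite{LP} and in lower dimensions \cite{CDKP,Fan}.

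These results assign an outgoing free wave to a solution. Scattering theory also asks for the converse. Each free wave should come from exactly one solution, so that there are wave operators, and a scattering operator taking the incoming wave to the outgoing one. Without bound states this is classical for small data \cite{Strauss}. One may expect radiation damping to restore the same picture in general, because the bound states disappear in the end. This is what happens in the linear Fermi's Golden Rule, where an embedded eigenvalue dissolves and the wave operators become unitary. To our knowledge the question has not been decided for \eqref{NLKG} with any potential that has a bound state.

In this paper we decide it for all such potentials, and the answer is negative. The bound states can give up all their energy to the radiation without giving up the information that they carried.

The closest earlier work concerns the existence of solutions with a prescribed asymptotic state. Nakanishi \cite{Nak} obtained it for short-range Schr\"odinger equations by weak compactness and conservation laws. Gustafson, Nakanishi and Tsai \cite{GNT} used weak limits for the Schr\"odinger equation with one bound state. Such arguments give no uniqueness. In the setting of \cite{Nak}, almost sure uniqueness for randomized states was proved by Murphy \cite{Murphy} and Nakanishi--Yamamoto \cite{NY}. Our existence proof follows the idea of \cite{Nak,GNT}. The main contribution here is nonuniqueness.

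\subsection{Main Results}

\begin{assu}\label{assu}
(V1) $V$ is a real Schwartz function and $-\Delta+V+m^2>0$.\\
(V2) Zero is neither an eigenvalue nor a resonance of $-\Delta+V$.
\end{assu}

Let $P_d$ and $P_c$ be the discrete and continuous spectral projections of $B$, and let $L^2_c=P_cL^2(\R^3;\mathbb C)$. We describe a solution by
$$z_u=Bu+i\partial_tu,\qquad Z_u(t)=e^{itB}z_u(t).$$
The $L^2$ norm $\|z_u\|$ is equivalent to the $H^1\times L^2$ norm. We say that $u$ \textit{scatters} to $\psi\in L^2_c$ as $t\to\pm\infty$ if $\|Z_u(t)-\psi\|\to0$. The weak limits
$$W_\pm u=\operatorname*{w-lim}_{t\to\pm\infty}P_cZ_u(t)$$
exist for all the solutions that we consider (Lemma \ref{lem:weak}). They are the outgoing and the incoming wave of $u$.

Let $\cX=\{\psi\in L^2_c:\|\psi\|<\epsilon_0\}$, where $\epsilon_0$ is a small constant if $\lambda>0$, and $\epsilon_0=\infty$ if $\lambda<0$. For $\psi\in\cX$ we set
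$$\cF(\psi)=\{\text{finite energy solutions that scatter to $\psi$ as $t\to+\infty$}\}.$$
We regard $\cF(\psi)$ as a subset of $L^2$ through $u\mapsto z_u(0)$. A state $\psi\in L^2_c\cap H^\infty$ is called \textit{regular} if its free wave $h_\psi(t)=B^{-1}\Re(e^{-itB}\psi)$ satisfies
$$\|h_\psi(t)\|_\infty+\|\partial_th_\psi(t)\|_\infty\le C_\psi\jp t^{-3/2}.$$
Free waves with Schwartz data in $L^2_c$ are regular.

\begin{thm}\label{thm:main}
Assume (V1)--(V2).
\begin{itemize}
\item[(i)] For every $\psi\in\cX$ the set $\cF(\psi)$ is nonempty, compact and connected. It is a single point for all $\psi$ in a dense $G_\delta$ subset of $\cX$ that contains the regular states of $\cX$.
\item[(ii)] If $B$ has no eigenvalue, then $\cF(\psi)$ is a single point for every $\psi\in\cX$, and it depends continuously on $\psi$.
\item[(iii)] If $B$ has an eigenvalue, then there is a dense set of $\psi\in\cX\cap H^\infty$ for which $\cF(\psi)$ contains a continuum of solutions. Every map $\Omega$ on $\cX$ with $\Omega(\phi)\in\cF(\phi)$ for all $\phi$ is discontinuous at each point of this set.
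\item[(iv)] If $B$ has an eigenvalue, then there are arbitrarily small $\psi$ and solutions $u,v\in\cF(\psi)$ with $W_-u\ne W_-v$.
\end{itemize}
\end{thm}

\begin{rem}
Reversing time in (iv) gives two solutions that scatter to the same wave in the past and have different outgoing waves. So a scattering operator exists near the origin if and only if there is no bound state. When all small solutions scatter, as under the hypotheses of \cite{BC}, both solutions scatter at both ends and the scattering operator is multivalued. Theorem \ref{thm:main} does not assert that all small solutions decay. That is the question for which Fermi's Golden Rule is used.
\end{rem}

The states in (iii) are built for the purpose. Our second theorem shows that nonuniqueness also occurs for the radiation emitted by smooth localized data, and that it is then of order one.

We use the setting of \cite{LLY2}. Assume that $(2N_j-1)\omega_j<m<(2N_j+1)\omega_j$ for integers $N_j$, and put $N=N_\ell$. For $0\ne\mu\in\mathbb Z^\ell$ with $|\mu|\le100N$, assume that $\mu\cdot\omega\neq m$ if $|\mu|$ is odd and $\mu\cdot\omega\ne0$ if $|\mu|$ is even. Assume also the Fermi's Golden Rule of \cite[Assumption 5.5]{LLY2}. We call $u$ a \textit{metastable solution of size $\epsilon$} if its Cauchy data satisfy the hypotheses of \cite[Theorem 1.2]{LLY2}. That is, in $W^{100N,1}\cap H^{100N}$ the data have small norm $\epsilon$, their continuous part is $O(\epsilon^3)$, and their part in the $j$-th eigenspace is $O(\epsilon^{\min(N/N_j,3)})$. For such a solution
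$$\|P_dz_u(t)\|\approx\epsilon(1+\epsilon^{4N}|t|)^{-1/(4N)}.$$

\begin{thm}\label{thm:meta}
Under these assumptions, let $u$ be a metastable solution of size $\epsilon$. Then $u$ scatters as $t\to+\infty$ to a state $\psi$ with $\|\psi\|\approx\epsilon$, and there is a second solution $v\in\cF(\psi)$ with
\begin{equation}\label{twin}
\|z_v(t)-e^{-itB}\psi\|\lesssim\epsilon^2\jp t^{-1/2},\qquad t\ge0 .
\end{equation}
Moreover, as $\epsilon\to0$,
\begin{equation}\label{maximal}
\|W_-v-\psi\|=o(\epsilon),\qquad \jp{W_-u,\psi}=o(\epsilon^2).
\end{equation}
\end{thm}

\begin{rem}
Reverse time again, so that $u$ and $v$ have the same incoming wave. In $u$ the bound states absorb almost all the energy of this wave, and later emit a wave that is almost orthogonal to it. In $v$ the wave passes almost unchanged. Since $\cF(\psi)$ is connected, all intermediate degrees of absorption at $t=0$ occur as well.
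\end{rem}

Finally, we determine how fast a source must decay for its radiation to determine the solution.

\begin{thm}\label{thm:sharp}
Assume (V1)--(V2). Let $\psi\in\cX$ be of the form
$$\psi=\psi_0+\int_0^\infty e^{isB}P_cF(s)\,ds,\qquad \psi_0\text{ regular},\quad\|F(s)\|_{W^{5,1}}\lesssim\jp s^{-\alpha}.$$
If $\alpha>3/4$, then $\cF(\psi)$ is a single point. For $\alpha=3/4$ this fails whenever the assumptions of Theorem \ref{thm:meta} hold with $N=1$.
\end{thm}

Theorem \ref{thm:main} and the uniqueness in Theorem \ref{thm:sharp} use only standard linear estimates and the standard Cauchy theory. Theorem \ref{thm:meta} and the case $\alpha=3/4$ also use the estimates of \cite{LLY2} recalled in Proposition \ref{prop:LLY}.

\subsection{Difficulties, New Ingredients and the Sketch of the Proof}

\subsubsection{Scattering without Damping}
Without Fermi's Golden Rule there is no decay estimate for the discrete modes. We use the energy instead. Every solution satisfies $E(u)\ge\frac12\|W_+u\|^2$, with equality exactly when it scatters, and $W_+$ is weakly continuous. So approximate solutions of the final state problem converge strongly to exact ones. Applied to a segment joining two solutions at a late time, this also shows that $\cF(\psi)$ is connected.

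\subsubsection{\textit{Phase Locking}}
The following model motivates the construction. A discrete mode driven by a force $F$ obeys roughly $\dot\zeta=ic|\zeta|^2\zeta+F(t)$ with $c\ne0$. Take $F=-\frac K2t^{-3/2+icK^2}$ with $K$ large. Then $\zeta=Kt^{-1/2+icK^2}$ is a solution, whose frequency shift stays locked to the phase of $F$. But $F$ oscillates, so that $\int_t^\infty F=O(K^{-1}t^{-1/2})$, and there is a second solution of this much smaller size. Both tend to zero. This is a form of the classical autoresonance of a Duffing oscillator \cite{Kal}. For several modes, possibly resonant or degenerate, we use a relative equilibrium of the averaged Hamiltonian. Only time scales of order $|\zeta|^{-2}$ are involved, and on these radiation damping plays no role.

\subsubsection{Forcing by Pulses}
In \eqref{NLKG} the force has to be the cube of the prescribed free wave. A wave of size $t^{-1/2}$ at all times would have infinite energy. We use instead short pulses at geometrically spaced times $t_k$, of size $t_k^{-1/6}$. (Sums of delayed pulses were used in \cite{GNT} to produce slow decay.) We prove that pulses can push the discrete modes in every direction, for every potential. The locked orbit may be unstable, so we choose the pulses by Brouwer's theorem to make one solution follow it exactly. The small solution needs no adjustment.

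\subsection{Structure of the Paper}
Section \ref{sec:prelim} contains the linear estimates and the Cauchy theory. Section \ref{sec:final} treats existence, connectedness and uniqueness for the final state problem. Section \ref{sec:pulse} studies pulses and the averaged flow, and Section \ref{sec:two} constructs two solutions with the same radiation. Section \ref{sec:meta} deals with metastable solutions. The proofs of the theorems are completed in Section \ref{sec:proof}.

\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm, $\jp{f,g}=\Re\int f\bar g$, and $\jp t=(1+t^2)^{1/2}$. We write $L^pL^q$ for $L^p_tL^q_x$, and $H^\infty=\bigcap_kH^k$.
\item $\cD=P_dL^2$ is regarded as a real Euclidean space with norm $|\cdot|$. Its elements are smooth and decay exponentially.
\item $h_\psi(t)=B^{-1}\Re(e^{-itB}\psi)$ for any $\psi\in L^2$. Thus $\partial_th_\psi=\Im(e^{-itB}\psi)$ and $u(t)=h_{Z_u(t)}(t)$.
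\item Implicit constants may depend on $V,m,\lambda$ and on an upper bound for the energy.
\end{itemize}

\section{Preliminaries: Linear Theory and Global Well-posedness}\label{sec:prelim}

\subsection{Linear Dispersive Estimates}
The following are the dispersive and endpoint Strichartz \cite{KT} estimates of the free Klein-Gordon equation, transferred to $B$ by Yajima's theorem \cite{Yajima}. See \cite[Section 2]{SW}, \cite{BC} and \cite[Section 2]{LLY2}.

\begin{lem}\label{lem:lin}
Assume (V1)--(V2). For $\psi\in L^2_c$, $|l|\le1$ and $\vartheta\in C_c^\infty(\R)$,
\begin{gather}
\|h_\psi\|_{L^2L^6\cap L^\infty L^6}\lesssim\|\psi\|,\qquad \Big\|\int e^{isB}P_cF(s)\,ds\Big\|\lesssim\|F\|_{L^2W^{1,6/5}},\label{str}\\
\|B^{-1}e^{-itB}P_cF\|_6\lesssim\jp t^{-1}\|F\|_{W^{1,6/5}},\label{d6}\\
\|B^le^{-itB}P_cF\|_\infty\lesssim\jp t^{-3/2}\|F\|_{W^{5,1}},\qquad
\|\vartheta(B)e^{-itB}P_cF\|_\infty\le C_\vartheta\jp t^{-3/2}\|F\|_1.\label{dinf}
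\end{gather}
\end{lem}

The regular states form a real vector space that is invariant under $e^{isB}$. By \eqref{dinf} it contains $P_c(Bg_0+ig_1)$ for real Schwartz $g_0,g_1$, so it is dense in $L^2_c$. By interpolation, $\|h_\psi(t)\|_6\le C_\psi\jp t^{-1}$ for regular $\psi$. By density, $\|h_\psi(t)\|_4+\|h_\psi(t)\|_6\to0$ as $|t|\to\infty$ for all $\psi\in L^2_c$. Finally, if $\eta(t)\in L^2_c$ and $r(t)=h_{\eta(t)}(t)$, then \eqref{str} and Minkowski's inequality give, on any interval $[t_1,t_2]$,
\begin{equation}\label{mink}
\|r\|_{L^2L^6\cap L^\infty L^6}\lesssim\|\eta(t_i)\|+\|\dot\eta\|_{L^1L^2},\qquad i=1,2.
\end{equation}

\subsection{Global Well-posedness and Energy Conservation}
Equation \eqref{NLKG} is equivalent to $\dot Z=i\lambda e^{itB}u^3$. In particular,
\begin{equation}\label{pair}
\|\dot Z\|=|\lambda|\,\|u\|_6^3,\qquad \frac{d}{dt}\jp{Z,\phi}=\lambda\int u^3\,\partial_th_\phi\,dx\quad(\phi\in L^2).
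\end{equation}
The right side of the equation is locally Lipschitz in $Z\in L^2$, so the Cauchy problem is locally well posed. The energy
$$E(z)=\tfrac12\|z\|^2-\tfrac\lambda4\int(B^{-1}\Re z)^4\,dx$$
is conserved; see \cite{CH}. We have $E''\ge\frac12$ on a ball $\|z\|\le R_0$, where $R_0=\infty$ if $\lambda<0$. On this ball
\begin{equation}\label{convex}
E(z')\ge E(z)+E'(z)[z'-z]+\tfrac14\|z'-z\|^2,\qquad E(z)\ge\tfrac14\|z\|^2 .
\end{equation}
Hence $\cU=\{\|z\|<R_0,\ E(z)<R_0^2/4\}$ is open, convex and invariant, and solutions in $\cU$ are global and bounded. We take $\epsilon_0=R_0/2$, so that $\cX\subset\cU$. A solution that scatters to a state in $\cX$ enters $\cU$. From now on a \textit{solution} is a solution in $\cU$.

The flow is weakly continuous. Indeed, let $z_{u_n}(0)\rightharpoonup z_u(0)$ in $\cU$. The functions $Z_{u_n}$ are uniformly Lipschitz in $t$, so a subsequence converges weakly for every $t$. By Rellich's theorem the cubes $u_n^3$ converge weakly in $L^2$ to the cube of the limit. The limit solves the integral equation, and so equals $Z_u$.

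\section{The Final State Problem}\label{sec:final}

\subsection{Existence, Compactness and Connectedness}

\begin{lem}\label{lem:weak}
Let $u$ be a solution and let $\phi$ be regular. Then
\begin{equation}\label{cook}
|\jp{Z_u(t')-Z_u(t),\phi}|\le C_\phi\, t^{-1/2}\sup\|z_u\|^3,\qquad1\le t\le t',
\end{equation}
and likewise for negative times. Hence $W_\pm u$ exist. Moreover $E(u)\ge\frac12\|W_\pm u\|^2$, with equality if and only if $u$ scatters as $t\to\pm\infty$.
\end{lem}

\begin{proof}
Estimate \eqref{cook} follows from \eqref{pair} and $\|u^3\|_1\lesssim\|z_u\|^3$. Let $\psi=W_+u$, $h=h_\psi$ and $y=e^{-itB}\psi$. As $t\to\infty$ we have $E(y)\to\frac12\|\psi\|^2$ and
$$E'(y)[z_u-y]=\jp{\psi,Z_u-\psi}-\lambda\int h^3(u-h)\,dx\to0 .$$
So \eqref{convex} gives $\limsup\frac14\|Z_u(t)-\psi\|^2\le E(u)-\frac12\|\psi\|^2$. Conversely, if $u$ scatters, then $E(u)=\lim E(y)=\frac12\|\psi\|^2$.
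\end{proof}

\begin{lem}\label{lem:comp}
Let $\psi\in\cX$ and $T_n\to\infty$, and let $u_n$ be solutions with $\|Z_{u_n}(T_n)-\psi\|\to0$. Then a subsequence of $z_{u_n}(0)$ converges in norm to an element of $\cF(\psi)$.
\end{lem}

\begin{proof}
We have $E(u_n)\to\frac12\|\psi\|^2$. Along a subsequence $z_{u_n}(0)\rightharpoonup z_0$, and $E(z_0)\le\frac12\|\psi\|^2$ by \eqref{convex}. Let $u$ be the solution with data $z_0\in\cU$. Apply \eqref{cook} to $u_n$ with $t'=T_n$ and pass to the weak limit. This gives $|\jp{Z_u(t)-\psi,\phi}|\lesssim_\phi t^{-1/2}$ for regular $\phi$, so $W_+u=\psi$. By Lemma \ref{lem:weak}, $E(u)=\frac12\|\psi\|^2$ and $u\in\cF(\psi)$. Now $E(u_n)\to E(u)$, and \eqref{convex} turns weak convergence into norm convergence.
\end{proof}

\begin{prop}\label{prop:fiber}
For $\psi\in\cX$ the set $\cF(\psi)$ is nonempty, compact and connected. If $\psi_n\to\psi$ and $u_n\in\cF(\psi_n)$, then a subsequence of $u_n$ converges to an element of $\cF(\psi)$.
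\end{prop}

\begin{proof}
For existence, apply Lemma \ref{lem:comp} to the solutions with $Z(n)=\psi$. For the last statement, which includes compactness, choose $T_n\ge n$ with $\|Z_{u_n}(T_n)-\psi_n\|\le1/n$.

Suppose that $\cF(\psi)$ is the union of nonempty compact sets $A_0,A_1$ at distance $2d>0$. Pick $u^j\in A_j$. For $\theta\in[0,1]$ consider the solution with
$$Z(n)=(1-\theta)Z_{u^0}(n)+\theta Z_{u^1}(n).$$
It lies in $\cU$ by convexity. Its data at time $0$ trace a continuous path from $A_0$ to $A_1$. So for some $\theta_n$ they are at distance at least $d$ from $\cF(\psi)$. But $Z(n)\to\psi$ uniformly in $\theta$, which contradicts Lemma \ref{lem:comp}.
\end{proof}

\subsection{Uniqueness}

\begin{lem}\label{lem:fast}
For $\psi\in\cX$ there is at most one solution with $\|Z_u(t)-\psi\|=o(t^{-1/2})$ as $t\to\infty$. If $\|\psi\|$ and
$$A=\sup_{t\ge0}\jp t^{1/2}\int_t^\infty\|h_\psi(s)\|_6^3\,ds$$
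are sufficiently small, then there is a solution with $\|Z_u(t)-\psi\|\lesssim A\jp t^{-1/2}$ for $t\ge0$.
\end{lem}

\begin{proof}
The function $w=Z_u-\psi$ has to be a fixed point of
$$\Phi w(t)=-i\lambda\int_t^\infty e^{isB}\big(h_\psi(s)+h_{w(s)}(s)\big)^3ds .$$
In the norm $[w]=\sup_{t\ge T}\jp t^{1/2}\|w(t)\|$ we have
$$[\Phi w-\Phi w']\lesssim\big(\|h_\psi\|_{L^2([T,\infty);L^6)}^2+[w]^2+[w']^2\big)[w-w'].$$
Taking $T$ large gives uniqueness. For $T=0$ we have $[\Phi0]\lesssim A$, so $\Phi$ is a contraction on a ball of radius $CA$.
\end{proof}

The next lemma is a relative energy estimate. It holds for all elements of $\cF(\psi)$, whatever their rate of convergence.

\begin{lem}\label{lem:energy}
Let $\psi,\phi\in\cX$ and $u\in\cF(\psi)$. Put $h=h_\phi$ and $\rho(t)=\|Z_u(t)-\phi\|$. Then
\begin{equation}\label{gronwall}
\rho(t)\lesssim\Big(\|\psi-\phi\|+\int_t^\infty\|h\|_6^3\,ds\Big)\exp\Big(C\int_t^\infty\|\partial_th\|_\infty\big(\|h\|_\infty+\rho\big)ds\Big).
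\end{equation}
\end{lem}

\begin{proof}
Let $w=u-h$ and $y=e^{-itB}\phi$, and define
$$\mathcal E=E(z_u)-E(y)-E'(y)[z_u-y]=\tfrac12\rho^2-\tfrac\lambda4\int(u^4-h^4-4h^3w)\,dx .$$
By \eqref{convex}, $\mathcal E\approx\rho^2$. Since $\frac{d}{dt}\frac12\rho^2=\lambda\int u^3\partial_tw$, we find
$$\dot{\mathcal E}=\lambda\int\big(h^3\partial_tw-(3hw^2+w^3)\partial_th\big)dx .$$
Hence $|\dot{\mathcal E}|\lesssim\|h\|_6^3\rho+\|\partial_th\|_\infty(\|h\|_\infty+\rho)\rho^2$. Apply Gronwall's inequality to $\mathcal E^{1/2}$ backward from infinity, where $\rho\to\|\psi-\phi\|$.
\end{proof}

\begin{prop}\label{prop:unique}
If $\psi\in\cX$ is as in Theorem \ref{thm:sharp} with $\alpha>3/4$, then $\cF(\psi)$ is a single point. In particular this holds for regular $\psi$.
\end{prop}

\begin{proof}
We may assume $\alpha<1$. Let $u\in\cF(\psi)$. For large $T$ take first
$$\phi=\psi_0+\int_0^Te^{isB}P_cF\,ds .$$
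By \eqref{str}, $\|\psi-\phi\|\lesssim T^{1/2-\alpha}$. For $t\ge2T$, \eqref{d6} and \eqref{dinf} give
$$\|h_\phi\|_6\lesssim T^{1-\alpha}t^{-1},\qquad\|h_\phi\|_\infty+\|\partial_th_\phi\|_\infty\lesssim T^{1-\alpha}t^{-3/2}.$$
Since $\rho$ is bounded, the exponential in \eqref{gronwall} is bounded at $t=2T$. Therefore $\|Z_u(t)-\psi\|\lesssim t^{1/2-\alpha}$ for large $t$.

Now take $\phi=\psi$. Then $\|h_\psi\|_6\lesssim t^{-\alpha}\log t$ and $\|h_\psi\|_\infty+\|\partial_th_\psi\|_\infty\lesssim t^{-\alpha}$. The integrand in the exponential is $O(t^{1/2-2\alpha})$, which is integrable because $\alpha>3/4$. So $\|Z_u(t)-\psi\|\lesssim t^{1-3\alpha}\log^3t=o(t^{-1/2})$, and Lemma \ref{lem:fast} applies.
\end{proof}

For regular $\psi\in\cX$ we denote the unique element of $\cF(\psi)$ by $\Omega_0\psi$. By Proposition \ref{prop:fiber}, $\Omega_0$ is continuous on the set of regular states of $\cX$ with the $L^2$ topology.

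\section{Forcing of the Discrete Modes by Pulses}\label{sec:pulse}

In this section and the next we assume $\cD\ne\{0\}$.

\subsection{Pulses Act in Every Direction}
To leading order, the total effect of a regular wave $\chi$ on the discrete modes is
$$\cK(\chi)=i\lambda\int_\R e^{itB}P_d\big(h_\chi(t)^3\big)\,dt\in\cD .$$
We have $\cK(a\chi)=a^3\cK(\chi)$ for real $a$, and $\cK(e^{isB}\chi)=e^{isB}\cK(\chi)$.

\begin{lem}\label{lem:span}
The vectors $\cK(\chi)$, with $\chi$ regular, span $\cD$ over $\R$.
\end{lem}

\begin{proof}
We use geometric optics and the light ray transform, as is done in inverse scattering \cite{Stefanov}. Suppose that $b\in\cD\setminus\{0\}$ is orthogonal to all $\cK(\chi)$, and let $p=\partial_th_b$. Then $p\not\equiv0$, $|p|\lesssim e^{-c|x|}$, and $\iint p\,h_\chi^3\,dx\,dt=0$ for all regular $\chi$. Fix a regular $\chi_1$ and put $G=p\,h_{\chi_1}$, so that $|G|\lesssim\jp t^{-3/2}e^{-c|x|}$. By polarization,
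\begin{equation}\label{polar}
\iint G\,h_\chi^2\,dx\,dt=0
\end{equation}
for regular $\chi$. By density this holds for all $\chi\in L^2_c$.

Let $\theta\in S^2$ and $a\in C_c^\infty(\R^3;\R)$, and set
$$g_\nu=a(x-t\theta)\cos\big(\nu(\theta\cdot x-t)\big),\qquad\nu\to\infty .$$
In $(\partial_t^2+B^2)g_\nu$ the terms of order $\nu^2$ and $\nu$ cancel. So it is $O(1/\nu)$ in $H^{-1}$, uniformly in $t$. Let $\chi_\nu=P_c(Bg_\nu+i\partial_tg_\nu)|_{t=0}$. Then $\|h_{\chi_\nu}(t)\|\lesssim1$ and $\|h_{\chi_\nu}(t)-P_cg_\nu(t)\|\lesssim|t|/\nu$. Also $P_dg_\nu(t)\to0$ for each $t$. By dominated convergence and the Riemann--Lebesgue lemma, \eqref{polar} gives
$$\iint G(t,x)\,a(x-t\theta)^2\,dx\,dt=0 .$$
Hence $\int G(t,x+t\theta)\,dt=0$ for all $x$ and $\theta$. This says that the space-time Fourier transform satisfies $\widehat G(-\theta\cdot\xi,\xi)=0$, so $\widehat G(\tau,\xi)=0$ for $|\xi|\ge|\tau|$. As $\widehat G$ is real analytic in $\xi$, we get $G=0$.

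Thus $p\,h_{\chi_1}=0$ for every regular $\chi_1$. Choose $t_0$ with $p(t_0)\ne0$. Since $\cD$ is finite dimensional, there is a real nonzero $g\in C_c^\infty(\{p(t_0)\ne0\})$ with $P_dg=0$. The regular state $\chi_1=e^{it_0B}Bg$ has $h_{\chi_1}(t_0)=g$, a contradiction.
\end{proof}

\begin{lem}\label{lem:kick}
For every $\delta>0$ there is a continuous map $b\mapsto\chi(b)$ from $\cD$ into a finite dimensional space of regular states such that
$$\|\chi(b)\|\le C_\delta|b|^{1/3},\qquad|\cK(\chi(b))-b|\le\delta|b| .$$
\end{lem}

\begin{proof}
Choose regular $\chi_1,\dots,\chi_d$ such that the vectors $e_j=\cK(\chi_j)$ form a basis of $\cD$. For $b=\sum\sigma_je_j$ put
$$\chi(b)=\sum_j\sigma_j^{1/3}e^{ij\tau B}\chi_j ,$$
with real cube roots. The mixed terms in $\cK(\chi(b))$ are bounded by
$$C|b|\int\jp{t-j\tau}^{-1}\jp{t-j'\tau}^{-1}\jp{t-j''\tau}^{-1}dt,$$
where $j,j',j''$ are not all equal. This is $o(1)|b|$ as $\tau\to\infty$. The other terms add up to $\sum\sigma_je^{ij\tau B}e_j$. By Dirichlet's approximation theorem there are arbitrarily large $\tau$ for which $e^{i\tau B}$ is arbitrarily close to the identity on $\cD$. Fix a suitable one.
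\end{proof}

\subsection{The Averaged Flow}
For $\zeta\in\cD$ let $\cN(t,\zeta)=i\lambda e^{itB}P_d(h_\zeta(t)^3)$. This is a trigonometric polynomial in $t$ whose coefficients are cubic in $\zeta$. Let $\cN(\zeta)$ be its mean. Then $\cN(e^{isB}\zeta)=e^{isB}\cN(\zeta)$, and for every interval $I$,
\begin{equation}\label{avg}
\Big|\int_I\big(\cN(t,\zeta)-\cN(\zeta)\big)dt\Big|\lesssim|\zeta|^3 .
\end{equation}

\begin{lem}\label{lem:releq}
There are a unit vector $e_*\in\cD$ and a real $c\neq0$ with $\cN(e_*)=icBe_*$.
\end{lem}

\begin{proof}
Let $Q(\zeta)$ be the mean in $t$ of $\frac14\int h_\zeta^4\,dx$. It is positive for $\zeta\ne0$. For $\beta\in\cD$, $\jp{\cN(\zeta),\beta}$ is the mean of $\lambda\int h_\zeta^3\,\partial_th_\beta$, and $\partial_th_\beta=h_{-iB\beta}$. Therefore $\cN=i\lambda B\nabla Q$. Let $e_*$ maximize $Q$ on the unit sphere. Then $\nabla Q(e_*)=4Q(e_*)e_*$, and we take $c=4\lambda Q(e_*)$.
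\end{proof}

For $K\ge2$ define the locked orbit
$$\zeta_*(t)=Kt^{-1/2}e^{icK^2(\log t)B}e_* .$$
By Lemma \ref{lem:releq} it solves
\begin{equation}\label{locked}
\dot\zeta_*=\cN(\zeta_*)-\frac{\zeta_*}{2t}.
\end{equation}
In each eigenspace the force in \eqref{locked} is a power of $t$ with exponent $-\frac32+icK^2\omega_j$. Integrating it, we get
\begin{equation}\label{osc}
\Big|\int_t^{t'}\frac{\zeta_*(s)}{2s}\,ds\Big|\le\frac{t^{-1/2}}{|c|\,\omega_\ell K},\qquad t\le t' .
\end{equation}

\section{Two Solutions with the Same Radiation}\label{sec:two}

\subsection{The Train of Pulses}
Fix a regular $\psi_0\in\cX$. We choose constants in the following order.
\begin{enumerate}
\item $K\ge2$ is large, depending only on the equation.
\item $\delta=K^{-2}/10$, and $\chi(\cdot)$ is the map given by Lemma \ref{lem:kick}.
\item $\gamma\in(0,1)$ is small, depending on $K$ and $\chi$.
\item $T$ is large, depending on all of these and on $\psi_0$.
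\end{enumerate}
In this section $C$ denotes constants that depend only on the equation, and $C_1$ denotes constants that may also depend on $K$ and $\chi$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $K,\chi,\gamma,\psi_0$. No constant depends on $T$, or on $k$, $n$, $\bb$ below.

Let $t_k=(1+\gamma)^kT$ and $I_k=[t_k,t_{k+1}]$, and let $s_k$ be the midpoint of $I_k$. For $\bb=(b_0,\dots,b_n)\in\cD^{n+1}$ with $|b_k|\le2Kt_k^{-1/2}$, put
$$\psi_\bb=\psi_0+\sum_{k=0}^n\phi_k,\qquad\phi_k=e^{is_kB}\chi(e^{-is_kB}b_k).$$
Then $|\cK(\phi_k)-b_k|\le\delta|b_k|$, and $\|\phi_k\|_{H^l}\lesssim_lt_k^{-1/6}$ for every $l$. So $\psi_\bb$ is regular, $\|\psi_\bb-\psi_0\|\lesssim T^{-1/6}$, and $\psi_\bb\in\cX$. Write $h=h_{\psi_\bb}$ and $h_k=h_{\phi_k}$. We have
\begin{equation}\label{hk}
\|h_k\|_6\le\frac{C_1|b_k|^{1/3}}{\jp{t-s_k}},\qquad\|h_k\|_\infty+\|\partial_th_k\|_\infty\le\frac{C_1|b_k|^{1/3}}{\jp{t-s_k}^{3/2}} .
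\end{equation}
If $t\in I_k$ and $j\ne k$, then $|t-s_j|\gtrsim t_k$. Consequently, on $I_k$,
\begin{equation}\label{hI}
\|h-h_k\|_{L^\infty L^6}\lesssim t_k^{-1},\qquad\|h\|_{L^2L^6\cap L^\infty L^6}\lesssim t_k^{-1/6}.
\end{equation}

Let $u=\Omega_0\psi_\bb$. We decompose
$$Z_u=\psi_\bb+\zeta+\eta,\qquad\zeta\in\cD,\quad\eta\in L^2_c ,$$
and accordingly $u=h+q+r$, with $q(t)=h_{\zeta(t)}(t)$ and $r(t)=h_{\eta(t)}(t)$. For $t\ge t_{n+1}$ we have $t-s_j\gtrsim t$ for all $j\le n$. So \eqref{hk} and Lemma \ref{lem:energy} with $\phi=\psi_\bb$ give
\begin{equation}\label{start}
|\zeta(t)|+\|\eta(t)\|\lesssim t^{-2},\qquad t\ge t_{n+1}.
\end{equation}

\subsection{Reduction to a Discrete System}

\begin{lem}\label{lem:step}
Let $0\le k\le n$, and assume that $|\zeta(t_{j+1})|\le Kt_j^{-1/2}$ for $k\le j\le n$. Then
\begin{gather}
|\zeta(t)|+\|\eta(t)\|\lesssim t^{-1/2}\qquad(t\ge t_k),\label{rate}\\
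\|u^3-h^3-q^3\|_{L^1(I_k;L^2)}\lesssim t_k^{-7/12},\label{cross}\\
\big|\zeta(t_{k+1})-\zeta(t_k)-b_k-\gamma t_k\cN(\zeta(t_{k+1}))\big|\le2\delta|b_k|+\delta\gamma t_k^{-1/2}.\label{step}
\end{gather}
\end{lem}

\begin{proof}
We use downward induction on $k$. We prove the three estimates together with
\begin{equation}\label{Jbound}
\int_{I_k}\|u\|_6^3\,dt\le C_1\big(|b_k|+\gamma t_k^{-1/2}\big).
\end{equation}
By \eqref{start}, \eqref{pair} and \eqref{Jbound} for the indices larger than $k$, we have $\|\eta(t_{k+1})\|\lesssim t_k^{-1/2}$. Hence $\|\eta(t_{k+1})\|\le t_k^{-1/4}$ for $T$ large.

For $t\in I_k$ let $J=J(t)=\int_t^{t_{k+1}}\|u\|_6^3$. On $[t,t_{k+1}]$, \eqref{pair} and \eqref{mink} give
$$|\zeta-\zeta(t_{k+1})|\le CJ,\qquad\|r\|_{L^2L^6\cap L^\infty L^6}\le C(t_k^{-1/4}+J).$$
Also $\|q\|_6\le C|\zeta|$. With \eqref{hk} and \eqref{hI} we obtain
$$J\le C_1|b_k|+C\gamma t_k\big(Kt_k^{-1/2}+J\big)^3+C\big(t_k^{-1/4}+J\big)^3+O(t_k^{-2}).$$
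Let $M=2KC_1+1$, with this $C_1$. As long as $J\le2Mt_k^{-1/2}$, the right side is at most
$$C_1|b_k|+C(K+2M)^3\gamma t_k^{-1/2}+O(t_k^{-3/4}).$$
This is at most $Mt_k^{-1/2}$ for $\gamma$ small and $T$ large. By continuity the bound holds on all of $I_k$, which proves \eqref{Jbound}. Summing \eqref{Jbound} and using \eqref{start}, we get \eqref{rate}.

Next, $|u^3-h^3-q^3|\le C\big(h^2|q|+|h|q^2+|r|(h^2+q^2+r^2)\big)$. On $I_k$ we have
$$\|q\|_{L^\infty L^6}\lesssim t_k^{-1/2},\qquad\|q\|_{L^2L^6}\lesssim1,\qquad\|r\|_{L^2L^6\cap L^\infty L^6}\lesssim t_k^{-1/4}.$$
By \eqref{hI} and H\"older's inequality, the $L^1L^2$ norms of the five terms are bounded by $t_k$ to the powers $-\frac56$, $-\frac23$, $-\frac7{12}$, $-\frac34$, $-\frac34$. This is \eqref{cross}.

Finally, $\zeta(t_{k+1})-\zeta(t_k)=i\lambda\int_{I_k}e^{itB}P_d(u^3)\,dt$. By \eqref{hk} and \eqref{hI}, the contribution of $h^3$ is $\cK(\phi_k)+O(t_k^{-4/3})$. The contribution of $q^3$ is $\int_{I_k}\cN(t,\zeta(t))\,dt$. Replacing $\zeta(t)$ by $\zeta(t_{k+1})$ changes it by at most $C_1\gamma J(t_k)$, because $|\zeta|\le C_1t_k^{-1/2}$ on $I_k$. Then \eqref{avg} applies. So the left side of \eqref{step} is at most
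$$\delta|b_k|+C_1\gamma\big(|b_k|+\gamma t_k^{-1/2}\big)+O(t_k^{-7/12}).$$
Take $C_1\gamma\le\delta/2$, and then $T$ large.
\end{proof}

The locked orbit satisfies a similar relation. Define
$$b_k^*=-\int_{I_k}\frac{\zeta_*(t)}{2t}\,dt,\qquad\text{so that}\quad|b_k^*|\le\tfrac12K\gamma t_k^{-1/2}.$$
By \eqref{locked}, for $\gamma$ small,
\begin{equation}\label{stepstar}
\big|\zeta_*(t_{k+1})-\zeta_*(t_k)-b^*_k-\gamma t_k\cN(\zeta_*(t_{k+1}))\big|\le C_1\gamma^2t_k^{-1/2}\le\delta\gamma t_k^{-1/2}.
\end{equation}

\subsection{The Locked Solution and the Small Solution}
For $k<n$ let $\mathcal B_k\subset\cD$ be the closed ball with center $b_k^*$ and radius $K^{-1}\gamma t_k^{-1/2}$. Let $\mathcal B_n$ be the closed ball with center $-\zeta_*(t_n)$ and radius $t_n^{-1/2}$. Thus $|b|\le K\gamma t_k^{-1/2}$ on $\mathcal B_k$ for $k<n$, and $|b|\le2Kt_n^{-1/2}$ on $\mathcal B_n$.

\begin{prop}\label{prop:two}
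For every $n\ge1$ there is $\bb\in\prod_{k=0}^n\mathcal B_k$ with the following property. Let $\bb'=(b_0,\dots,b_{n-1},0)$, $u=\Omega_0\psi_\bb$ and $v=\Omega_0\psi_{\bb'}$. Then for $0\le k\le n$,
\begin{equation}\label{sizes}
P_dZ_u(t_k)=\zeta_*(t_k),\qquad|P_dZ_v(t_k)|\le K^{-1/2}t_k^{-1/2}.
\end{equation}
In particular, Lemma \ref{lem:step} applies to both solutions for all $k$.
\end{prop}

\begin{proof}
\textit{The locked solution.} Let $\Pi_k$ be the nearest point projection onto $\mathcal B_k$. Write $\zeta_\bb$ for the discrete part of the profile of $\Omega_0\psi_\bb$. The map
$$\bb\longmapsto\Big(\Pi_k\big(b_k+\zeta_\bb(t_k)-\zeta_*(t_k)\big)\Big)_{0\le k\le n}$$
sends $\prod\mathcal B_k$ continuously into itself. By Brouwer's theorem it has a fixed point $\bb$. Write $\zeta=\zeta_\bb$. If $b_k+\zeta(t_k)-\zeta_*(t_k)$ lies in $\mathcal B_k$, then it equals $b_k$, and so $\zeta(t_k)=\zeta_*(t_k)$. We check this inclusion by downward induction.

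For $k=n$, \eqref{start} and \eqref{step} give
$$|b_n+\zeta(t_n)|\le(4\delta K+\delta)t_n^{-1/2}+O(t_n^{-2})\le t_n^{-1/2},$$
which is the inclusion. Let $k<n$, and suppose that $\zeta(t_j)=\zeta_*(t_j)$ for $k<j\le n$. Then Lemma \ref{lem:step} applies. When we subtract \eqref{stepstar} from \eqref{step}, the terms with $\cN$ cancel, and
$$|b_k+\zeta(t_k)-\zeta_*(t_k)-b_k^*|\le(2\delta K+2\delta)\gamma t_k^{-1/2}\le K^{-1}\gamma t_k^{-1/2}.$$
This is again the inclusion.

\textit{The small solution.} Now let $\zeta=P_dZ_v$. The bound in \eqref{sizes} holds at $t_{n+1}$ by \eqref{start}. Suppose that it holds at $t_{k+1},\dots,t_{n+1}$. Sum \eqref{step} for $\bb'$ over the indices $k,\dots,n$. This gives
$$|\zeta(t_k)|\le O(t_n^{-2})+\Big|\sum_{j=k}^{n-1}b_j^*\Big|+\big(K^{-1}+3\delta K+CK^{-3/2}\big)\sum_{j\ge k}\gamma t_j^{-1/2}.$$
The last sum is at most $4t_k^{-1/2}$, and the first sum is bounded by \eqref{osc}. So $|\zeta(t_k)|\le CK^{-1}t_k^{-1/2}$. We fix $K$ so large that $CK^{-1}\le K^{-1/2}$, which closes the induction.
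\end{proof}

We now let $n\to\infty$. Along a diagonal subsequence each $b_k$ converges. Since $\|\phi_k\|_{H^l}\lesssim_lt_k^{-1/6}$, the states $\psi_\bb$ and $\psi_{\bb'}$ converge to the \textit{same} limit
$$\psi=\psi_0+\sum_{k\ge0}\phi_k\in\cX\cap H^\infty,\qquad\|\psi-\psi_0\|\lesssim T^{-1/6}.$$
By Proposition \ref{prop:fiber}, along a further subsequence,
\begin{equation}\label{limits}
\Omega_0\psi_\bb\to u,\qquad\Omega_0\psi_{\bb'}\to v,\qquad u,v\in\cF(\psi).
\end{equation}
The convergence holds in the energy norm, uniformly on bounded time intervals. So \eqref{hk}, \eqref{hI}, \eqref{rate}, \eqref{cross} and \eqref{sizes} hold for the limits and for all $k\ge0$. By \eqref{sizes}, $u\ne v$.

\subsection{The Incoming Waves}

\begin{prop}\label{prop:incoming}
If $\psi_0=0$ and $T$ is large, then the solutions in \eqref{limits} satisfy $W_-u\ne W_-v$.
\end{prop}

\begin{proof}
Let $D(t)=\jp{\psi,Z_u(t)-Z_v(t)}$. We show that $D(-\infty)<0$. The identity $E(u)=\frac12\|\psi\|^2$ can be written as
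$$\jp{\psi,Z_u-\psi}=-\tfrac12|\zeta_u|^2-\tfrac12\|\eta_u\|^2+\tfrac\lambda4\int u^4dx ,$$
and the same holds for $v$. We evaluate it at $t=T$. By \eqref{hk} and \eqref{rate}, $\|u(T)\|_6+\|v(T)\|_6\lesssim T^{-1/2}$. So the quartic terms are $O(T^{-3/2})$. Next,
$$\eta_u(T)-\eta_v(T)=-i\lambda\int_T^\infty e^{itB}P_c(u^3-v^3)\,dt .$$
The term $h^3$ is common to both solutions and cancels. By \eqref{str} and \eqref{rate}, $q_u^3$ and $q_v^3$ contribute $O(T^{-1})$. By \eqref{cross}, the rest contributes $O(T^{-7/12})$. Hence $\|\eta_u(T)\|^2-\|\eta_v(T)\|^2=O(T^{-13/12})$. With \eqref{sizes} we get
$$D(T)\le-\tfrac12(K^2-K^{-1})T^{-1}+O(T^{-13/12})\le-T^{-1}.$$

Since $\|\psi\|\lesssim T^{-1/6}$, energy conservation gives $\|u^3\|_1+\|v^3\|_1\lesssim T^{-1/2}$ at all times. By \eqref{hk},
$$\int_{-\infty}^T\|\partial_th_\psi\|_\infty\,dt\lesssim\sum_kt_k^{-1/6}t_k^{-1/2}\lesssim T^{-2/3}.$$
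So \eqref{pair} yields $|D(-\infty)-D(T)|\lesssim T^{-7/6}$. Thus $\jp{\psi,W_-u-W_-v}<0$ for $T$ large.
\end{proof}

\section{Radiation of the Metastable States}\label{sec:meta}

We first recall what we need from Lei--Liu--Yang. In their notation, $y=\sqrt2B^{1/2}f$.

\begin{prop}[\cite{LLY2}]\label{prop:LLY}
Let $u$ be a metastable solution of size $\epsilon$, and let $a(t)=\epsilon(1+\epsilon^{4N}t)^{-1/(4N)}$. There are normal form coordinates $(\xi,y)\in\cD\times L^2_c$ with the following properties for $t\ge0$.
\begin{itemize}
\item[(a)] (Theorem 3.2.) In every weighted Sobolev space, $z_u-\xi-y$ is bounded by the cube of the sum of $|\xi|$ and a local norm of $y$.
\item[(b)] (Equation (4.1) and Proposition 4.1.) Let $U=B^{-1}\Re y$. Then $\dot y=-iBy+P_cF$, where $F$ is the sum of a constant multiple of $U^3$, a term that is $O(|\xi|^{100N})$ in every weighted Sobolev space, and finitely many monomials with Schwartz coefficients. The variables of these monomials are the coordinates of $\xi,\bar\xi$, the function $U$, and pairings of $y,\bar y$ with Schwartz functions. Each of them either depends on $y$ or is one of the resonant monomials in $\xi,\bar\xi$.
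\item[(c)] (Theorem 7.1, Proposition 8.1 and Corollary 8.3.) We have $|\xi|\approx a$, the resonant monomials are $O(a\jp t^{-1/2})$, and
$$\|y\|_{H^{100N}}\lesssim\epsilon,\qquad\|B^{-1}y\|_{W^{1,8}}\lesssim a\jp t^{-1/2}+\epsilon^3\jp t^{-9/8}.$$
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
Let $\sigma=1/(16N)$ and $g(t)=\epsilon^{3/4}\jp t^{-1/2-\sigma}$. Since $a\lesssim\epsilon^{3/4}\jp t^{-\sigma}$, the resonant monomials, $|\xi|^{100N}$ and $\|B^{-1}y\|_{W^{1,8}}$ are all $O(g)$. Interpolating between $L^2$ and $L^8$, we get
$$\|U^3\|_{W^{1,6/5}}\lesssim\|U\|_{H^1}\|U\|_6^2\lesssim g^{16/9},\qquad\|U^3\|_1\lesssim g^{4/3}.$$
Therefore (b) gives
\begin{equation}\label{source}
\|F(t)\|_{W^{1,6/5}}+\|F(t)\|_1\lesssim g(t).
\end{equation}
As $g\in L^2$, \eqref{str} shows that $e^{itB}y(t)$ converges in $L^2$ to
$$\psi=y(0)+\int_0^\infty e^{isB}P_cF(s)\,ds .$$
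By (a) and (c), $u$ scatters to $\psi$ and $\|\psi\|_{H^1}\lesssim\epsilon$. Also $\|\psi\|^2=2E(u)\approx\epsilon^2$.

By (a) and the hypothesis on the data, $\|y(0)\|_{W^{1,6/5}}\lesssim\epsilon^3$. So \eqref{d6} and \eqref{source} give, for $t\ge0$,
$$\|h_\psi(t)\|_6\lesssim\epsilon^3\jp t^{-1}+\int_0^\infty\jp{t-s}^{-1}g(s)\,ds\lesssim\epsilon^{3/4}\jp t^{-1/2}.$$
Thus Lemma \ref{lem:fast} applies with $A\lesssim\epsilon^{9/4}$. It gives $v\in\cF(\psi)$ satisfying \eqref{twin}. We have $v\ne u$, because $|P_dz_v(0)|\lesssim\epsilon^2$ while $|P_dz_u(0)|\approx\epsilon$.

It remains to prove \eqref{maximal}. Let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $0$. For $R\ge1$ set $\psi_R=\vartheta(B/R)(\psi-y(0))$. Then $\|\psi-\psi_R\|\lesssim\epsilon/R+\epsilon^3$. By \eqref{dinf} and \eqref{source},
$$\int_{-\infty}^0\|\partial_th_{\psi_R}\|_\infty\,dt\le C_R\int_0^\infty\jp s^{-1/2}g(s)\,ds\le C_R'\,\epsilon^{3/4}.$$
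Let $w$ be $u$ or $v$, so that $\|w^3\|_1\lesssim\epsilon^3$. By \eqref{pair},
$$|\jp{W_-w-z_w(0),\psi}|\lesssim C'_R\,\epsilon^{15/4}+\epsilon^2/R+\epsilon^4 .$$
Letting $\epsilon\to0$ and then $R\to\infty$, we see that the left side is $o(\epsilon^2)$.

For $w=u$ we have $\jp{z_u(0),\psi}=O(\epsilon^4)$, because $\|P_cz_u(0)\|\lesssim\epsilon^3$. This gives the second claim in \eqref{maximal}. For $w=v$, \eqref{twin} gives $\jp{W_-v,\psi}=\|\psi\|^2+o(\epsilon^2)$. By Lemma \ref{lem:weak}, $\|W_-v\|^2\le2E(v)=\|\psi\|^2$. Hence $\|W_-v-\psi\|^2=o(\epsilon^2)$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The first statement is Proposition \ref{prop:fiber}. By the same proposition, the set $\{\psi\in\cX:\operatorname{diam}\cF(\psi)<1/k\}$ is open for each $k$. It contains the regular states of $\cX$ by Proposition \ref{prop:unique}. The intersection of these sets is the required dense $G_\delta$.

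(ii) Here $P_c=1$. Let $u\in\cF(\psi)$. By \eqref{str}, the norm $\delta_T$ of $h_{Z_u(T)}$ in $L^2([T,\infty);L^6)$ tends to zero as $T\to\infty$. By \eqref{str} and \eqref{pair}, on any interval $[T,T']$,
$$\|u\|_{L^2L^6}\le\delta_T+C\|u\|_{L^\infty L^6}\|u\|_{L^2L^6}^2 .$$
By continuity in $T'$, we get $u\in L^2([T,\infty);L^6)$ for $T$ large. For $u,v\in\cF(\psi)$ we then have, on $[T,\infty)$,
$$\sup\|Z_u-Z_v\|\lesssim\big(\|u\|_{L^2L^6}^2+\|v\|_{L^2L^6}^2\big)\sup\|Z_u-Z_v\| .$$
Taking $T$ large gives $u=v$. Continuity follows from Proposition \ref{prop:fiber}.

(iii) Section \ref{sec:two} produces a state $\psi\in\cX\cap H^\infty$, arbitrarily close to any regular $\psi_0\in\cX$, such that $\cF(\psi)$ contains two different solutions $u$ and $v$. Since $\cF(\psi)$ is connected, it contains a continuum. Any map $\Omega$ as in the statement agrees with $\Omega_0$ on regular states. By \eqref{limits}, $\Omega$ has two different limits along two sequences that converge to $\psi$.

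(iv) This is Proposition \ref{prop:incoming}, in which $\|\psi\|\lesssim T^{-1/6}$ and $T$ is arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The case $\alpha>3/4$ is Proposition \ref{prop:unique}. Now let $N=1$, and let $u$ be a metastable solution with Schwartz data. Its outgoing wave is
$$\psi=P_cz_u(0)+i\lambda\int_0^\infty e^{isB}P_c(u^3)\,ds ,$$
and $P_cz_u(0)$ is regular. By \cite[Theorem 1.2]{LLY2} we have $|P_dz_u|\lesssim\jp t^{-1/4}$ and $\|P_cu\|_\infty\lesssim\jp t^{-3/4}$. By Proposition \ref{prop:LLY}, $\|P_cu\|_{H^{100}}\lesssim1$. Interpolation gives $\|u\|_{W^{5,\infty}}\lesssim\jp t^{-1/4}$. By the product estimate in $H^5$,
$$\|u^3\|_{W^{5,1}}\lesssim\|P_cu\|_\infty\|P_cu\|_{H^5}^2+\|P_du\|_{W^{5,1}}\|u\|_{W^{5,\infty}}^2+|P_dz_u|^3\lesssim\jp t^{-3/4}.$$
So $\psi$ has the stated form with $\alpha=3/4$. By Theorem \ref{thm:meta}, $\cF(\psi)$ is not a single point.
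\end{proof}

\end{document}
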